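\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OR}{\mathrm{OR}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Radicality of the ideal of orthogonal representations]{A short proof of radicality for the ideal of orthogonal representations of a graph in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Macchia, Saeedi Madani and Welker showed that the ideal generated by the binomials $x_ix_j+y_iy_j$, one for each edge $\{i,j\}$ of a graph, is radical if and only if the graph is bipartite or the characteristic is not $2$. We give a short elementary proof that treats all fields at once. It rests on one lemma about walks in a box of lattice points. The same method gives their decomposition of the ideal over any field. It also gives the minimal primes when $-1$ is not a square, where their description needs a correction.
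\end{abstract}

\maketitle

\section{Introduction}

In his work on the Shannon capacity \cite{Lo}, Lov\'asz represented the vertices of a graph by vectors in $\RR^d$ so that non-adjacent vertices receive orthogonal vectors. Lov\'asz, Saks and Schrijver \cite{LSS} related the set of these orthogonal representations to the connectivity of the graph. Its defining ideal was studied for $d=2$ by Herzog, Macchia, Saeedi Madani and Welker \cite{HMSW}.

Throughout, $K$ is a field, $G$ is a simple graph on $[n]=\{1,\ldots,n\}$, and $T$ is the polynomial ring $K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. We put
\[
  f_{ij}=x_ix_j+y_iy_j,\qquad g_{ij}=x_iy_j-x_jy_i,\qquad
  L_G=(f_{ij}:\{i,j\}\in E(G)).
\]
The zero set of the \emph{Lov\'asz--Saks--Schrijver ideal} $L_G$ is the variety $\OR_2^K(\overline G)$ of orthogonal representations in $K^2$ of the complementary graph $\overline G$.

Our purpose is a short proof of the following main results of \cite{HMSW}. Section~\ref{rings} contains the preparations and Section~\ref{test} the proofs.

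\begin{Theorem}[{\cite[Thm.~1.1]{HMSW}}]\label{radical}
If $\chara(K)\neq 2$, then $L_G$ is radical for every graph $G$. If in addition $K$ is algebraically closed, then $L_G$ is the vanishing ideal of $\OR_2^K(\overline G)$.
\end{Theorem}

\begin{Theorem}[{\cite[Thm.~1.2]{HMSW}}]\label{char2}
If $\chara(K)=2$, then the graphs $G$ for which $L_G$ is radical are exactly the bipartite ones.
\end{Theorem}

The original proof of Theorem~\ref{radical} adjoins $\sqrt{-1}$, changes coordinates, and verifies by a case analysis of $S$-polynomials that four families of polynomials form a Gr\"obner basis. Kahle, Sarmiento and Windisch \cite[Thm.~5.5]{KSW} found a second proof in terms of the parity binomial edge ideal, which agrees with $L_G$ up to a scaling of variables when $\sqrt{-1}\in K$. They compute its saturation from a Graver basis, show that the saturation is radical using a Smith normal form and the theory of lattice ideals \cite{ES}, and conclude with an intersection formula and an induction. For $d=3$ radicality can fail, as Conca and Welker showed \cite{CW}.

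Our proof works in one multidegree at a time. We show that a multihomogeneous polynomial belongs to $L_G$ as soon as it vanishes under the substitution $x_i=z_iy_i$, where $z_iz_j=-1$ is imposed for the edges between the vertices that occur in it. This embeds $T/L_G$ in a product of explicit rings, from which both theorems can be read off. No Gr\"obner basis, generating set of the saturation, or theory of binomial ideals is needed.

Several ingredients are borrowed. The substitution $z_i=x_i/y_i$ is used in \cite{HMSW} to study a localization of $T/L_G$. Comparing the ideal with the saturations belonging to induced subgraphs is also the principle of \cite{KSW}, and Theorem~\ref{membership} may be seen as a graded form of that comparison. Grading by the quotient of a lattice and reading binomials as moves are standard techniques \cite{ES,DES}; see \cite[Sect.~7]{HN} for a recent application to radicality. What shortens the argument is the direct proof of Lemma~\ref{box}. This lemma is a positive margins property of the kind that Kahle, Rauh and Sullivant \cite{KRS} deduce from primary decompositions. We argue in the opposite direction.

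For $S\subseteq[n]$ let $G\setminus S$ be the subgraph induced on $[n]\setminus S$, and let $Q_S\subset T$ be the ideal generated by
\begin{itemize}
  \item $x_i$ and $y_i$ for $i\in S$,
  \item $f_{ij}$ if $G\setminus S$ has a walk of odd length from $i$ to $j$, where $i=j$ is allowed,
  \item $g_{ij}$ if $G\setminus S$ has a walk of even length from $i$ to $j$.
\end{itemize}
This is the ideal $Q_S(G)$ of \cite{HMSW}, described by walks as in \cite{KSW}. In Section~\ref{decomp} we obtain the next identity, which appears in \cite[Thm.~4.3]{HMSW} for $\sqrt{-1}\notin K$.

\begin{Theorem}\label{intersection}
Over every field, $L_G=\bigcap_{S\subseteq[n]}Q_S$.
\end{Theorem}

Section~\ref{primes} refines this to the irredundant primary decomposition for $\sqrt{-1}\notin K$, see Theorem~\ref{minimal}. The following remark explains why our answer differs from that of \cite{HMSW}.

\begin{Remark}\label{correction}
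According to \cite[Prop.~4.2]{HMSW}, every $Q_S$ is prime if $\sqrt{-1}\notin K$. However, let $G$ consist of two triangles on $\{1,2,3\}$ and $\{4,5,6\}$. Then
\[
  (x_1y_4-x_4y_1)(x_1y_4+x_4y_1)=y_4^2f_{11}-y_1^2f_{44}\in Q_\emptyset,
\]
and neither factor is a linear combination of the quadrics generating $Q_\emptyset$. The argument in \cite{HMSW} assumes that $z^2+1$ generates a prime ideal over any domain without a square root of $-1$, but the fraction field may contain one. The statements on minimal primes in \cite[Thms.~4.3 and~5.2]{HMSW} must therefore be modified when $G\setminus S$ has several non-bipartite components. The radicality theorems are not affected.
\end{Remark}

\section{The rings $A_S$}\label{rings}

This section introduces the rings into which $T/L_G$ will be mapped. Fix $S\subseteq[n]$, write $U=[n]\setminus S$, and set
\[
  A_S=K[z_i^{\pm1}:i\in U]\big/\big(z_iz_j+1:\{i,j\}\in E(G\setminus S)\big).
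\]

\begin{Lemma}\label{structure}
Suppose that $G\setminus S$ has $b$ bipartite components, including isolated vertices, and $r$ non-bipartite components. Then
\[
  A_S\cong K[t_1^{\pm1},\ldots,t_b^{\pm1},u_1,\ldots,u_r]/(u_1^2+1,\ldots,u_r^2+1).
\]
In particular $A_S\ne0$, and $A_S$ is reduced if $r=0$ or $\chara(K)\neq2$.
\end{Lemma}

\begin{proof}
In each component choose a spanning tree and a root $p$. The relations of the tree edges eliminate all variables of the component but $z_p$: they say that $z_i=z_p$ if $i$ has even depth and $z_i=-z_p^{-1}$ if $i$ has odd depth. A further edge gives no new relation if the depths of its ends have opposite parity, and gives $z_p^2+1=0$ otherwise. An edge of the second kind exists exactly when the component is not bipartite. This proves the isomorphism.

If $r=0$, then $A_S$ is a domain. If $\chara(K)\neq2$, then $u^2+1$ has two distinct roots in $K(\sqrt{-1})$. By the Chinese remainder theorem, the substitutions $u_k\mapsto\pm\sqrt{-1}$ embed $A_S$ in a product of $2^r$ copies of the domain $K(\sqrt{-1})[t_1^{\pm1},\ldots,t_b^{\pm1}]$.
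\end{proof}

Consider the $K$-algebra homomorphism
\[
  \varphi_S\colon T\longrightarrow A_S[y_i:i\in U],\qquad
  (x_i,y_i)\longmapsto
  \begin{cases}
    (z_iy_i,\,y_i)&\text{if } i\in U,\\
    (0,0)&\text{if } i\in S.
  \end{cases}
\]
It sends the generators of $L_G$ to zero. It also preserves the $\ZZ^n$-grading in which $x_i$ and $y_i$ have degree $e_i$, the $i$-th unit vector, and $A_S$ has degree $0$. So $\Ker\varphi_S$ is a graded ideal containing $L_G$.

We identify $\ZZ^U$ with the set of vectors in $\ZZ^n$ that vanish on $S$. For $a\in\NN^U$, the monomials of degree $a$ correspond to the points of a box:
\[
  M_\alpha=x^\alpha y^{a-\alpha},\qquad
  \alpha\in B_a=\{\alpha\in\ZZ^U:0\le\alpha_i\le a_i\text{ for all }i\in U\}.
\]
A \emph{move} is a vector $\pm(e_i+e_j)$ with $\{i,j\}\in E(G\setminus S)$. Let $\Lambda_S\subseteq\ZZ^U$ be the group generated by the moves.

\begin{Lemma}\label{criterion}
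Let $I\subseteq\Ker\varphi_S$ be an ideal and let $a\in\NN^U$. Suppose that $M_\alpha\equiv\pm M_\beta$ modulo $I$ for all $\alpha,\beta\in B_a$ with $\beta-\alpha\in\Lambda_S$. Then every $f\in\Ker\varphi_S$ of degree $a$ lies in $I$.
\end{Lemma}

\begin{proof}
Modulo $I$ we can write $f\equiv\sum c_\alpha M_\alpha$, where $c_\alpha\in K$ and the $\alpha$ lie in distinct cosets of $\Lambda_S$. Applying $\varphi_S$ gives $\sum c_\alpha z^\alpha=0$ in $A_S$. The relations $z_iz_j+1$ are homogeneous for the grading by $\ZZ^U/\Lambda_S$ with $\deg z_i=e_i+\Lambda_S$, so $A_S$ inherits this grading. The $z^\alpha$ have distinct degrees, and they are non-zero because they are units and $A_S\neq0$. Hence all $c_\alpha$ are zero.
\end{proof}

\section{A membership test for $L_G$}\label{test}

We now prove Theorems~\ref{radical} and~\ref{char2}. The combinatorial input is the following lemma, in which we keep the notation of Section~\ref{rings}.

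\begin{Lemma}\label{box}
Suppose that $a_i>0$ for all $i\in U$. If $\alpha,\beta\in B_a$ and $\beta-\alpha\in\Lambda_S$, then some sequence of moves leads from $\alpha$ to $\beta$ without leaving $B_a$.
\end{Lemma}

\begin{proof}
Assume $\alpha\neq\beta$ and write $\beta-\alpha=m_1+\cdots+m_k$ as a sum of moves. By induction on $k$ it suffices to find $\ell$ with $\alpha+m_\ell\in B_a$. Suppose there is none. Since all $a_i$ are positive, we can define $w\in\ZZ^U$ by
\[
  w_i=\begin{cases}
    \phantom{-}1&\text{if }\alpha_i=a_i,\\
    -1&\text{if }\alpha_i=0,\\
    \phantom{-}0&\text{otherwise.}
  \end{cases}
\]
As $\alpha+m_\ell\notin B_a$, one of the two non-zero coordinates of $m_\ell$ contributes $1$ to the scalar product $w\cdot m_\ell$. The other contributes at least $-1$, so $w\cdot m_\ell\ge0$. As $\beta\in B_a$, we have $w_i(\beta_i-\alpha_i)\le0$ for all $i$. Hence every term on either side of
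\[
  \sum_{\ell=1}^k w\cdot m_\ell=\sum_{i\in U}w_i(\beta_i-\alpha_i)
\]
is zero. Choose $i$ with $\beta_i\neq\alpha_i$. Then $w_i=0$, and some $m_\ell$ has non-zero $i$-th coordinate. For this move $w\cdot m_\ell=1$, a contradiction.
\end{proof}

\begin{Theorem}\label{membership}
Let $f\in T$ be homogeneous of degree $a\in\NN^n$, and let $S=\{i:a_i=0\}$. Then $f\in L_G$ if and only if $\varphi_S(f)=0$. Consequently,
\begin{equation}\label{kernels}
  L_G=\bigcap_{S\subseteq[n]}\Ker\varphi_S .
\end{equation}
\end{Theorem}

\begin{proof}
If $\{i,j\}$ is an edge and both $\alpha$ and $\alpha+e_i+e_j$ lie in $B_a$, then
\[
  M_{\alpha+e_i+e_j}+M_\alpha=x^\alpha y^{a-\alpha-e_i-e_j}f_{ij}\in L_G.
\]
Thus, modulo $L_G$, a move inside $B_a$ changes a monomial only by a sign. By Lemma~\ref{box}, the ideal $I=L_G$ satisfies the hypothesis of Lemma~\ref{criterion}, which gives the first assertion. Equation~\eqref{kernels} follows because its right-hand side is a graded ideal containing $L_G$.
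\end{proof}

\begin{proof}[Proof of Theorem~\ref{radical}]
By \eqref{kernels}, the ring $T/L_G$ embeds in a product of polynomial rings over the $A_S$. These are reduced by Lemma~\ref{structure}. The second assertion follows from the Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char2}]
If $G$ is bipartite, then $r=0$ for every $S$, and the preceding proof applies. Otherwise let $U$ be the vertex set of an odd cycle, let $S=[n]\setminus U$, and choose a root $p\in U$. By Lemma~\ref{structure} we have $A_S=K[z_p]/((z_p+1)^2)$. The polynomial
\[
  f=(x_p+y_p)\prod_{i\in U\setminus\{p\}}y_i
\]
has image $\varphi_S(f)=(z_p+1)\prod_{i\in U}y_i$, which is non-zero and has square zero. By Theorem~\ref{membership}, $f\notin L_G$ and $f^2\in L_G$.
\end{proof}

\section{A decomposition of $L_G$ over an arbitrary field}\label{decomp}

To obtain Theorem~\ref{intersection} it remains to find generators for the kernels in \eqref{kernels}.

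\begin{Proposition}\label{generators}
For every $S\subseteq[n]$ we have $\Ker\varphi_S=Q_S$.
\end{Proposition}

\begin{proof}
An odd walk from $i$ to $j$ in $G\setminus S$ gives $z_iz_j=-1$ in $A_S$, and an even walk gives $z_i=z_j$. Hence $Q_S\subseteq\Ker\varphi_S$. Moreover, $Q_S$ contains all monomials whose degree is not in $\NN^U$. So it suffices to verify the hypothesis of Lemma~\ref{criterion} for $I=Q_S$ and all $a\in\NN^U$.

Let $\alpha,\beta\in B_a$ with $0\neq\delta=\beta-\alpha\in\Lambda_S$. Write $\delta$ as a sum of $\sum_i|\delta_i|$ vectors $\pm e_i$, and take a component $C$ of $G\setminus S$ on which $\delta$ is non-zero. We select two summands supported in $C$.
\begin{itemize}
  \item If $C$ is not bipartite, select any two. They exist because $\sum_{i\in C}\delta_i$ is even.
  \item If $C$ is bipartite, the sum of the coordinates in one block minus the sum of those in the other is a linear form vanishing on $\Lambda_S$. Select one summand on which it is $1$ and one on which it is $-1$.
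\end{itemize}
In both cases their sum $m$ is either $\pm(e_i+e_j)$ with $i,j$ joined by an odd walk in $C$, or $e_i-e_j$ with $i,j$ joined by an even walk in $C$. An alternating sum along the walk shows that $m\in\Lambda_S$. The point $\alpha+m$ lies coordinatewise between $\alpha$ and $\beta$, hence in $B_a$, and $M_{\alpha+m}\equiv\pm M_\alpha$ modulo the generator $f_{ij}$ or $g_{ij}$ of $Q_S$. Induction on $\sum_i|\delta_i|$ gives $M_\alpha\equiv\pm M_\beta$ modulo $Q_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intersection}]
Combine \eqref{kernels} with Proposition~\ref{generators}.
\end{proof}

\section{The prime components of $L_G$ when $\sqrt{-1}\notin K$}\label{primes}

In this section $\sqrt{-1}\notin K$, so that $\chara(K)\neq2$. We split each $Q_S$ into primes and decide which of them are minimal over $L_G$. As in \cite[Sect.~4]{KSW}, which covers the fields containing $\sqrt{-1}$, each non-bipartite component receives a sign.

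Given $S$, let $N$ be the set of vertices in non-bipartite components of $G\setminus S$. A \emph{signing} is a map $\sigma\colon N\to\{\pm1\}$ that is constant on each component; for $N=\emptyset$ there is exactly one. By Lemma~\ref{structure} we may follow $\varphi_S$ by the substitution $z_i\mapsto\sigma(i)\sqrt{-1}$ for $i\in N$. This gives a homomorphism
\[
  \varphi_{S,\sigma}\colon T\longrightarrow K(\sqrt{-1})[t_1^{\pm1},\ldots,t_b^{\pm1}][y_1,\ldots,y_n],
\]
whose kernel $P_{S,\sigma}$ is a prime ideal. For $i\notin S$ it sends $x_i$ to $\zeta_iy_i$, where $\zeta_i$ is one of $t_k$, $-t_k^{-1}$ and $\pm\sqrt{-1}$. The sets of vertices sharing a value $\zeta_i$ will be called \emph{classes}. They are the blocks of the bipartite components and the sets $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$, with empty sets omitted.

\begin{Proposition}\label{split}
We have $Q_S=\bigcap_\sigma P_{S,\sigma}$. The primes $P_{S,\sigma}$ and $P_{S,\tau}$ are equal if $\tau=\pm\sigma$ and incomparable otherwise. In particular, $Q_S$ is prime if and only if $G\setminus S$ has at most one non-bipartite component.
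\end{Proposition}

\begin{proof}
The first statement follows from Proposition~\ref{generators} and the embedding in the proof of Lemma~\ref{structure}. Conjugation in $K(\sqrt{-1})$ turns $\varphi_{S,\sigma}$ into $\varphi_{S,-\sigma}$, so these maps have the same kernel. If $\tau\neq\pm\sigma$, choose $i,j\in N$ with $\sigma(i)\sigma(j)\neq\tau(i)\tau(j)$. Then $x_iy_j-\sigma(i)\sigma(j)x_jy_i$ lies in $P_{S,\sigma}$ but not in $P_{S,\tau}$, and the roles of $\sigma$ and $\tau$ can be exchanged.
\end{proof}

\begin{Theorem}\label{minimal}
Let $\sqrt{-1}\notin K$. The minimal primes of $L_G$ are exactly those $P_{S,\sigma}$ for which every vertex of $S$ has neighbors in two different classes. Taken once for each pair $(S,\pm\sigma)$, they form the irredundant primary decomposition of $L_G$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{intersection} and Proposition~\ref{split}, $L_G$ is the intersection of all the $P_{S,\sigma}$. So its minimal primes are the minimal members of this family, and it is their intersection. Note that $y_i\in P_{S,\sigma}$ if and only if $i\in S$.

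Suppose that the condition holds and that $P_{S',\tau}\subseteq P_{S,\sigma}$. Then $S'\subseteq S$. Given $s\in S$, choose neighbors $i,j\notin S$ with $\zeta_i\neq\zeta_j$. Then $g_{ij}\notin P_{S,\sigma}$, while
\[
  y_sg_{ij}=x_if_{sj}-x_jf_{si}\in L_G.
\]
Hence $y_s\in P_{S',\tau}$. Therefore $S'=S$, and the two primes are equal by Proposition~\ref{split}.

Conversely, suppose that all neighbors $i\notin S$ of some $s\in S$ have the same value $\zeta_i=\zeta$. If there are no such neighbors, put $\zeta=1$. Modify $\varphi_{S,\sigma}$ by sending $(x_s,y_s)$ to $(-\zeta^{-1}y_s,\,y_s)$. The kernel of the new map is a prime that contains $L_G$ but not $y_s$. It lies in $P_{S,\sigma}$, since setting $y_s=0$ recovers $\varphi_{S,\sigma}$. Thus $P_{S,\sigma}$ is not minimal.
\end{proof}

\begin{Remark}
If $G\setminus S$ has at most one non-bipartite component, then $P_{S,\sigma}=Q_S$. The condition then says that each $s\in S$ has neighbors in two components of $G\setminus S$, or in both blocks of a bipartite one. This is the criterion by cut points and bipartition points of \cite[Thm.~5.2]{HMSW}, which is therefore valid whenever $Q_S$ is prime.

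The geometric statement \cite[Thm.~1.4]{HMSW} also follows. Since $\sqrt{-1}\notin K$, the equation $f_{ii}=0$ forces $x_i=y_i=0$ over $K$. So $Q_S$ has the same zeros in $K^{2n}$ as $Q_{S\cup N}$, which is prime by Proposition~\ref{split}. By Theorem~\ref{intersection}, $\OR_2^K(\overline G)$ is the union of the zero sets of these primes.
\end{Remark}

\end{document}
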